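\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\setlist{itemsep=0pt,topsep=3pt,parsep=2pt}

\begin{document}

\title{A short proof of the linkage theorem for\\ $(2k+1)$-connected semicomplete digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is $k$-linked if any $k$ disjoint ordered pairs of distinct vertices can be joined by $k$ vertex-disjoint paths. In 2025, Zhou and Yan proved that connectivity $2k+1$ and minimum out-degree $7k^2+36k$ force a semicomplete digraph to be $k$-linked, and that a quadratic degree bound is necessary. We give a short proof of their theorem, with the smaller bound $4k^2+32k$. Their iterative adjustment of paths is replaced by a greedy choice of vertices along one fixed path system, and the only result used without proof is Menger's Theorem. We also simplify their counterexamples, raising the lower bound from $(k^2+11k)/26$ to $(k^2-7k)/4$.
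\end{abstract}

\section{Introduction}

High connectivity guarantees many disjoint paths between two sets of vertices, but it does not say which vertex is joined to which. Let $k$ be a positive integer. A digraph is \textbf{$k$-connected} if it has more than $k$ vertices and stays strongly connected whenever fewer than $k$ vertices are removed. It is \textbf{$k$-linked} if, given any distinct vertices $x_1,\ldots,x_k,y_1,\ldots,y_k$, it contains vertex-disjoint paths from $x_i$ to $y_i$ for $i=1,\ldots,k$.

For undirected graphs, Bollob\'as and Thomason \cite{BT} showed that connectivity $22k$ implies $k$-linkedness, and Thomas and Wollan \cite{TW} lowered this to $10k$. For general digraphs, Thomassen \cite{T91} showed that no amount of connectivity implies even $2$-linkedness.

A digraph is \textbf{semicomplete} if any two of its vertices are joined by at least one arc, and it is a \textbf{tournament} if they are joined by exactly one. Thomassen \cite{T84} proved that tournaments of sufficiently high connectivity are $k$-linked. The connectivity needed was reduced to $O(k\log k)$ by K\"uhn, Lapinskas, Osthus and Patel \cite{KLOP}, and to $452k$ by Pokrovskiy \cite{P}. Pokrovskiy conjectured that $2k$ is enough when all in-degrees and out-degrees are large. Zhou and Yan \cite{ZY24} found counterexamples, so the connectivity in the following theorem of Gir\~ao, Popielarz and Snyder cannot be lowered. Here $\delta^+(D)$ is the \textbf{minimum out-degree} of $D$.

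\begin{theorem}[\cite{GPS}]\label{gps}
For some constant $C$, all $(2k+1)$-connected tournaments $T$ with $\delta^+(T)\ge Ck^{31}$ are $k$-linked.
\end{theorem}

They expected a much weaker degree condition to suffice.

\begin{conjecture}[\cite{GPS}]\label{conj}
Theorem \ref{gps} remains true with $Ck$ in place of $Ck^{31}$.
\end{conjecture}

Zhou and Yan first obtained the bound $10^7k^4$ for all semicomplete digraphs \cite{ZY24}. They then determined the correct order of magnitude, refuting Conjecture \ref{conj}.

\begin{theorem}[\cite{ZY25}]\label{zy}
If a semicomplete digraph $D$ is $(2k+1)$-connected and $\delta^+(D)\ge 7k^2+36k$, then $D$ is $k$-linked. On the other hand, for $k\ge42$ and $n\ge k^2$, some $(2k+1)$-connected tournament $T$ of order $n$ with $\delta^+(T)\ge (k^2+11k)/26$ is not $k$-linked.
\end{theorem}

We give simpler proofs of both assertions, each in a stronger form. For the second assertion we show the following.

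\begin{theorem}\label{main1}
If $k\ge16$ and $n\ge k^2$, then some $(2k+1)$-connected tournament $T$ of order $n$ with $\delta^+(T)\ge (k^2-7k)/4$ is not $k$-linked.
\end{theorem}

Our main purpose is a short proof of the first assertion.

\begin{theorem}\label{main2}
If a semicomplete digraph $D$ is $(2k+1)$-connected and $\delta^+(D)\ge 4k^2+32k$, then $D$ is $k$-linked.
\end{theorem}

The difficulty is to find $k$ disjoint paths from a suitable set $U$ to $\{y_1,\ldots,y_k\}$ that leave the vertices $x_i$ unused out-neighbours. With connectivity $3k$, these out-neighbours can be deleted in advance. With connectivity $2k+1$, only one spare path is available. In \cite{ZY25}, two alternating procedures rebuild the path system up to $k$ times. Each rebuilding uses one of three reroutings, moves the end of the spare path, and must restore a domination property of that end. In our proof (Lemma \ref{key}), the $k+1$ paths are chosen once and never changed. We select the out-neighbours greedily along them, so that a small separator cannot cut two of the paths at selected vertices alone. Menger's Theorem then supplies $k$ paths avoiding all the selected vertices at once.

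Several ingredients come from earlier work, and we prove them in the form we need. The spare path ending at a vertex of large out-degree is an idea of \cite{GPS}. Exchanges of tails similar to the one in Lemma \ref{exchange} appear in \cite{GPS} and in the work of Chudnovsky, Scott and Seymour \cite{CSS}. Lemma \ref{order} is a version of the lemma on nearly dominating vertices of Zhou, Bang-Jensen and Yan \cite{ZBY}. The deduction of Theorem \ref{main2} from Lemma \ref{key} follows their argument for connectivity $3k$, as does the last step of \cite{ZY25}. Finally, the counting obstruction behind Theorem \ref{main1} is that of \cite{ZY25}; what is new there is a simpler tournament containing it.

Section 2 fixes notation. Theorem \ref{main1} is proved in Section 3 and Theorem \ref{main2} in Section 4. These two sections are independent of each other.

\section{Basic terminology}

Digraphs are finite and have no loops or parallel arcs, and $[r]=\{1,\ldots,r\}$. For a vertex set $X$ of a digraph $D$, we write $D\langle X\rangle$ for the subdigraph induced by $X$, and $D\setminus X$ for the one induced by $V(D)\setminus X$. If $uv$ is an arc, we write $u\to v$ and say that $u$ \textbf{dominates} $v$. We write $A\Rightarrow B$ if each vertex of $A$ dominates each vertex of $B$. For distinct vertices $u,v$ and a positive integer $r$, the notation $u\to_r v$ means that $u\to v$, or that at least $r$ vertices $w$ satisfy $u\to w\to v$.

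Paths are directed and may consist of a single vertex, and \textbf{disjoint} means vertex-disjoint. An \textbf{$(A,B)$-path} has its initial vertex in $A$ and its terminal vertex in $B$; the sets $A$ and $B$ may intersect. An \textbf{$r$-fan} from $A$ to a vertex $v\notin A$ consists of $r$ paths from $A$ to $v$, any two of which share only $v$. Both proofs use the following standard forms of Menger's Theorem (see \cite{BG}).

\begin{theorem}[\cite{M}]\label{menger}
Let $A$ and $B$ be vertex sets of a digraph $D$. Either $D$ has $r$ disjoint $(A,B)$-paths, or some set of fewer than $r$ vertices meets every $(A,B)$-path. If $D$ is $r$-connected and $|A|\ge r$, then $D$ has $r$ disjoint $(A,B)$-paths whenever $|B|\ge r$, and an $r$-fan from $A$ to any vertex outside $A$.
\end{theorem}

\section{Counterexamples}

The construction uses a well-known fact.

\begin{fact}\label{cyclic}
If $m\ge 2r+1$, then there is an $r$-connected tournament of order $m$.
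\end{fact}

\begin{proof}
Place the vertices on a circle, let each dominate the next $r$, and orient the other pairs arbitrarily. After fewer than $r$ deletions, each remaining vertex dominates the next remaining one.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main1}.}
Let $a=\lfloor k/2\rfloor$, $b=\lceil k/2\rceil$ and $\ell=b-5\ge3$. Take disjoint sets
\[
X_1=\{x_1,\ldots,x_a\},\quad X_2=\{x_{a+1},\ldots,x_k\},\quad
Y_1=\{y_1,\ldots,y_a\},\quad Y_2=\{y_{a+1},\ldots,y_k\}
\]
and $B_1,\ldots,B_\ell$, where $|B_j|=a+1$ for $j<\ell$ and $|B_\ell|=a+5$. Put $B=B_1\cup\cdots\cup B_\ell$ and $d=|B\cup Y_1|$. Then
\begin{equation}\label{size}
|B|=a\ell+b-1 .
\end{equation}
Hence $d=ab-4a+b-1$, which gives $2k+1\le (k^2-7k)/4\le d\le k^2/4$. Add a set $U_0$ of new vertices to bring the total to $n$, and let
\[
U=U_0\cup X_1\cup Y_2\cup B_1,\qquad C=(B\setminus B_1)\cup Y_1,\qquad K=B_\ell\cup Y_1 .
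\]
The sets $U$, $X_2$ and $C$ partition the vertices. We have $|U|\ge n-d\ge3d$, $|U_0|\ge d$ and $|K|=2a+5$. Define $T$ by the following rules, the first of which is possible by Fact \ref{cyclic}.
\begin{itemize}[leftmargin=3em]
\item[(A1)] $T\langle U\rangle$ is $d$-connected and $T\langle K\rangle$ is $(a+2)$-connected.
\item[(A2)] $B_i\Rightarrow B_{i+1}$ and $Y_1\Rightarrow B_i$ for $i<\ell$, and $B_j\Rightarrow B_i$ for $j\ge i+2$.
\item[(A3)] $(U\setminus B_1)\Rightarrow X_2\Rightarrow (B\cup Y_1)$, $\ Y_2\Rightarrow C\Rightarrow U_0$, and $(B\setminus B_1)\Rightarrow X_1$.
\item[(A4)] $y_i\to x_i$ for $i\in[a]$, and $x_i\to y_j$ for distinct $i,j\in[a]$.
\end{itemize}
The remaining pairs lie inside $X_2$ or inside some $B_j$, and are oriented arbitrarily. By (A1) and (A3), $\delta^+(T)\ge d$. Two claims finish the proof.

\begin{claim}
The tournament $T$ has connectivity at least $2k+1$.
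\end{claim}

\begin{proof}
Delete at most $2k$ vertices. What remains of $U$ is strongly connected. By (A3) and $d>2k$, it can be reached from every remaining vertex, and it reaches every remaining vertex of $X_2$. So it suffices to find a $(2k+1)$-fan in $T$ from $U$ to each $v\in C$. Take the $b$ arcs from $Y_2$ to $v$, and $b$ paths of length two from $U_0$ through $X_2$. We need $2a+1$ further paths.

If $v\in B_j$, take $a+1$ paths through $B_1,\ldots,B_{j-1}$. Also take a perfect matching from $X_1$ to $Y_1$, and continue it to $v$ by single arcs if $j<\ell$, and by an $a$-fan in $T\langle K\rangle$ if $j=\ell$.

If $v=y_i\in Y_1$, take the $a-1$ arcs from $X_1\setminus\{x_i\}$ to $v$. Also take $a+1$ disjoint paths through $B_1,\ldots,B_\ell$, each with one vertex in every $B_j$, and an arc from $x_i$ to $Y_1\setminus\{v\}$. Continue these to $v$ by an $(a+2)$-fan in $T\langle K\rangle$.
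\end{proof}

\begin{claim}
The pairs $(x_i,y_i)$, $i\in[k]$, cannot be joined by disjoint paths in $T$.
\end{claim}

\begin{proof}
Suppose they can. Since $y_i\to x_i$ for all $i$, each path has a nonempty interior, which lies in $U_0\cup B$. For $i\le a$, this interior starts in $U_0\cup B_1$ and ends in $B_\ell$, so it meets every $B_j$ by (A2) and (A3). For $i>a$, it starts in $B$. Hence $|B|\ge a\ell+b$, contrary to \eqref{size}.
\end{proof}

\section{Proof of Theorem \ref{main2}}

\subsection{Preliminary}

We begin with two elementary lemmas. The first is essentially \cite[Lemma 2.1]{ZBY}.

\begin{lemma}\label{order}
The vertices of a semicomplete digraph have a linear order $\prec$ such that, for every vertex $v$ and every positive integer $r$,
\begin{itemize}
\item[(i)] $v\to_r u$ fails for fewer than $2r$ vertices $u\prec v$, and
\item[(ii)] $u\to_r v$ fails for fewer than $2r$ vertices $u\succ v$.
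\end{itemize}
\end{lemma}

\begin{proof}
Order the vertices by nondecreasing out-degree in a spanning tournament $T$. Suppose that the set $B$ of exceptions in (i) is nonempty. In $T$, no vertex of $B$ is an out-neighbour of $v$, and each vertex of $B$ dominates all but at most $r-1$ out-neighbours of $v$. Some $u\in B$ also dominates at least $(|B|-1)/2$ vertices of $B$. Thus
\[
d_T^+(v)\ge d_T^+(u)\ge d_T^+(v)-(r-1)+(|B|-1)/2,
\]
and $|B|<2r$. Reversing all arcs and the order gives (ii).
\end{proof}

\begin{lemma}\label{exchange}
Let $P_j$ $(j\in J)$ be a nonempty family of disjoint paths in a semicomplete digraph, with the fewest vertices among all such families having the same sets of initial and terminal vertices. Let $a_jb_jc_j$ be a subpath of $P_j$ for each $j\in J$. Then there is $j\in J$ such that $c_h\to a_j$ for all $h\in J$.
\end{lemma}

\begin{proof}
Otherwise, semicompleteness gives a map $f\colon J\to J$ with $a_j\to c_{f(j)}$ for all $j$. This map has a cycle, possibly a fixed point. For each $j$ on the cycle, replace $P_j$ by the path that follows $P_j$ up to $a_j$ and then $P_{f(j)}$ from $c_{f(j)}$ onwards. The resulting paths are disjoint, have the same sets of initial and terminal vertices, and use no new vertex. They omit $b_j$ for each $j$ on the cycle, a contradiction.
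\end{proof}

The next lemma takes the place of the path-adjustment program of \cite{ZY25}.

\begin{lemma}\label{key}
Let $H$ be a $(k+1)$-connected semicomplete digraph, and let $U,Y$ be disjoint vertex sets with $|U|\ge k+1$ and $|Y|=k$. Let $I\subseteq[k]$, and for $i\in I$ let $N_i\subseteq V(H)\setminus(U\cup Y)$ have at least $4k^2+6k$ vertices. Then there is a set $S$ of distinct vertices $s_i\in N_i$ $(i\in I)$ such that $H\setminus S$ has $k$ disjoint $(U,Y)$-paths.
\end{lemma}

\begin{proof}
Order $H\setminus Y$ as in Lemma \ref{order}, and let $z$ be the last vertex. By Theorem \ref{menger}, $H$ has $k+1$ disjoint $(U,Y\cup\{z\})$-paths $P_0,\ldots,P_k$. Choose them with the fewest vertices in total. Write $v^+$ for the successor of a vertex $v$ on its path.

\medskip
\noindent\textbf{Selecting $S$.}
First discard the last three vertices of each path (all its vertices, if it has fewer). Then discard every other vertex $v$ of the paths for which $z\to_{2k}v^+$ fails. Such a $v^+$ lies outside $Y\cup\{z\}$, so by Lemma \ref{order}(i) we have discarded at most $(2k+3)+(4k-1)=6k+2$ vertices outside $Y$.

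A \textbf{candidate} is an undiscarded vertex of some $N_i$ for which $s_i$ is still undefined. To \textbf{select} it is to make it $s_i$ for one such $i$. We perform $|I|$ rounds as follows.
\begin{itemize}[leftmargin=3em]
\item[(R1)] If some candidate lies on none of the paths, select it and discard it.
\item[(R2)] Otherwise, let $J$ be the set of indices $h$ such that $P_h$ contains a candidate. For $h\in J$, let $t_ha_hb_hc_h$ be the subpath of $P_h$ starting at its first candidate. By Lemma \ref{exchange}, there is $j\in J$ with $c_h\to a_j$ for all $h\in J$. Select $t_j$, and discard $t_h,a_h,b_h,c_h$ for all $h\in J$.
\end{itemize}
Before any round, at most $6k+2+(k-1)(4k+4)<4k^2+6k$ vertices outside $Y$ have been discarded, so a candidate always exists. Note that in (R2), the vertices of $P_h$ selected in earlier rounds precede $t_h$, and those selected in later rounds follow $c_h$. In particular, $a_h,c_h\notin S$.

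\medskip
\noindent\textbf{Finding the paths.}
Suppose that $H\setminus S$ has no $k$ disjoint $(U,Y)$-paths. By Theorem \ref{menger}, some set $Z$ of at most $k-1$ vertices meets all its $(U,Y)$-paths. Let $L$ be the set of vertices reachable from $U\setminus Z$ in $H\setminus(S\cup Z)$, so that $L\cap Y=\emptyset$. Fix two of the paths $P_0,\ldots,P_k$ that avoid $Z$. Both start in $L$. Hence, on either of them,
\begin{equation}\label{reach}
\text{a vertex $v\notin S$ lies in $L$ if $s^+\in L$ for every $s\in S$ preceding $v$.}
\end{equation}
At least one of the two paths ends in $Y$, so they contain a vertex $s\in S$ with $s^+\notin L$. Take the one that was selected earliest, and use the notation of the round that selected it. Thus $s=t_j$, where $P_j$ is one of our two paths, and $s^+=a_j\notin S\cup Z$. Let $P_h$ be the other path.

If $h\in J$, then all vertices of $S$ preceding $c_h$ on $P_h$ were selected before $s$. So $c_h\in L$ by \eqref{reach}, and $c_h\to a_j$ gives $s^+\in L$, a contradiction.

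If $h\notin J$, then all vertices of $S$ on $P_h$ were selected before $s$. By \eqref{reach}, the terminal vertex of $P_h$ lies in $L$, so it is $z$. Since $z\to_{2k}s^+$ and $|S\cup Z|<2k$, we again get $s^+\in L$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Let $D$ be as in Theorem \ref{main2}, and let $X=\{x_1,\ldots,x_k\}$ and $Y=\{y_1,\ldots,y_k\}$ be disjoint $k$-sets of vertices. Order $D_0=D\setminus(X\cup Y)$ as in Lemma \ref{order}. Let $U$ consist of the first $3k$ vertices of $D_0$, and let $M$ consist of the others. Every vertex of $D$ has at least $4k^2+27k$ out-neighbours in $M$. Let $N_i$ be the set of out-neighbours of $x_i$ in $M$ that dominate at least $2k$ vertices of $U$, and put
\[
I=\{i\in[k] : |N_i|\ge 4k^2+6k\}.
\]

\noindent\textbf{Sketch of proof.}
Lemma \ref{key} gives disjoint paths from $U$ to $Y$ while allowing each $x_i$ with $i\in I$ to reach an unused vertex of $U$ in two steps. As in \cite{ZBY}, we close the remaining gaps greedily by paths of length at most three. If the interior of one of these met the paths to $Y$, it would give a shortcut from $U$.

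\medskip
\noindent\textbf{Proof of Theorem \ref{main2}.}
Apply Lemma \ref{key} to the $(k+1)$-connected digraph $D\setminus X$ to obtain $S=\{s_i:i\in I\}$. Among all families of $k$ disjoint $(U,Y)$-paths in $D\setminus(X\cup S)$, choose $Q_1,\ldots,Q_k$ with the fewest vertices, where $Q_i$ runs from $q_i$ to $y_i$. By minimality, these paths avoid the set $U'=U\setminus\{q_1,\ldots,q_k\}$, which has $2k$ vertices.

Each $s_i$ has at least $k$ out-neighbours in $U'$, so there are distinct vertices $p_i\in U'$ $(i\in I)$ with $x_i\to s_i\to p_i$. For $i\notin I$, put $p_i=x_i$. Let $W$ be the set of vertices of $M$ with an in-neighbour in $U'$. Then
\begin{equation}\label{many}
\text{each $p_i$ has at least $21k$ out-neighbours in $W$.}
\end{equation}
Indeed, if $i\in I$, then all out-neighbours of $p_i$ in $M$ belong to $W$. If $i\notin I$, then every out-neighbour of $x_i$ in $M\setminus W$ dominates all of $U'$ and so lies in $N_i$, while $|N_i|<4k^2+6k$.

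\begin{claim}\label{connect}
There are paths $R_i$ from $p_i$ to $q_i$, $i\in[k]$, of length at most three, whose interiors are pairwise disjoint, lie in $M\setminus S$, and avoid $Q_1,\ldots,Q_k$.
\end{claim}

\begin{proof}
Suppose that $R_1,\ldots,R_{i-1}$ have been found. Let $F$ consist of their interior vertices, the vertices of $S$, and the second and third vertices of every $Q_j$ (where they exist). Then $|F|<5k$. By \eqref{many} and Lemma \ref{order}(ii) with $r=8k$, the vertex $p_i$ has an out-neighbour $v\in W\setminus F$ such that $v\to_{8k}q_i$ in $D_0$. If $v\to q_i$, let $R_i=p_ivq_i$. Otherwise, since $|U\cup F|<8k$, we can take $R_i=p_ivwq_i$ with $w\in M\setminus F$.

Suppose that an interior vertex of $R_i$ lies on some $Q_j$, and take the first such vertex along $R_i$. It is outside $U\cup F$, so at least three vertices precede it on $Q_j$. Choose $u\in U'$ with $u\to v$. Replace the preceding part of $Q_j$ by $u$ if the vertex is $v$, and by $uv$ if it is $w$. This gives $k$ disjoint $(U,Y)$-paths in $D\setminus(X\cup S)$ with fewer vertices, a contradiction.
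\end{proof}

For $i\in I$, follow $x_is_ip_i$, then $R_i$, then $Q_i$. For $i\notin I$, follow $R_i$ and then $Q_i$. By Claim \ref{connect}, these are disjoint paths from $x_i$ to $y_i$ for $i\in[k]$. Hence $D$ is $k$-linked. \hfill$\square$

\end{document}
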